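\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{notas}[theo]{Notations}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\QZ}{\mathbf Q/\mathbf Z}
\newcommand{\nr}{_{\mathrm{nr}}}
\newcommand{\perm}{_{\mathrm p}}
\newcommand{\eul}{_{\mathrm e}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[Unramified cohomology of invariant fields]{Unramified cohomology of invariant fields:\\ the prime $2$ and the degrees beyond $3$}
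\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $W$ be a faithful complex representation of a finite group $G$. Peyre expressed the third unramified cohomology group of $\CC(W)^G$ through the cohomology of $G$, after inverting $2$, and asked whether unramified classes of higher degree still come from $G$. We give a formula in degree three which holds at all primes, and we answer the question negatively in every higher degree and at every prime. More precisely, for each $n\geq4$, the group of unramified classes of degree $n$, modulo those which come from $G$, may contain any prescribed finite abelian group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Noether's problem over $\CC$ asks, for a faithful representation $W$ of a finite group $G$, whether the field $\CC(W)^G$ is rational. The unramified cohomology groups of Colliot-Th\'el\`ene and Ojanguren \cite{CTO} obstruct rationality, and one would like to read them off from $G$ by means of the inflation map
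\[H^n(G,\QZ)\longrightarrow H^n(\CC(W)^G,\QZ).\]

In degree two, where Saltman found the first counterexamples \cite{Sa1}, this was achieved by Bogomolov \cite{Bo1}: the unramified classes are the classes of $H^2(G,\QZ)$ which vanish on all bicyclic subgroups.

In degree three, Saltman \cite{Sa2} showed that unramified classes lie in the image of inflation. Peyre \cite{Pe1} identified the kernel of inflation with the group generated by second Chern classes. He then proved \cite[theorem 3.1]{Pe2} that
\begin{equation}\label{peyre}
\bigl(H^3\nr(G,\QZ)/H^3\perm(G,\QZ)\bigr)\otimes\ZZ[1/2]\xrightarrow{\ \sim\ }H^3\nr(\CC(W)^G,\QZ)\otimes\ZZ[1/2],
\end{equation}
where both groups on the left are defined by cohomological operations on the subgroups of $G$.

In higher degrees, Kahn and Nguyen Thi Kim Ngan \cite{KN} extended Peyre's residues and used them to recognise the unramified elements among all cohomological invariants of $G$. This leaves open the question, raised in \cite[remark 3.2 (iv)]{Pe2}, whether unramified classes come from the cohomology of $G$, that is, whether they are stable in the sense of Bogomolov \cite{Bo2}. It is known that an arbitrary invariant need not do so. Through the Bloch--Ogus spectral sequence, this is what the non-injective cycle maps of Totaro \cite{To1,To3} and Kameko \cite{Ka} express. Those constructions, however, give no control on ramification.

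This paper has two aims. The first is to remove $\ZZ[1/2]$ from \eqref{peyre}. One further family of relations is enough, and the proof is a short addition to Peyre's. The second, which is the main one, is to show that in each degree $n\geq4$ and at each prime there are unramified classes outside the image of inflation. For this we cover a given $p$-group by a tower of finite groups on which all its invariants of degree at least three become unramified, while the union of the tower has the homology of the original group. The idea is borrowed from the theorem of Kan and Thurston \cite{KT,BDH} and from Gromov's hyperbolization \cite{Gr}. Cohomology operations then show that suitable invariants survive along the tower.

Section \ref{s:def} contains the definitions and section \ref{s:res} the statements. Degree three is treated in section \ref{s:three}. The coverings are built in section \ref{s:cov}, and they are applied to an explicit invariant in section \ref{s:ex}.

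\section{Definitions}\label{s:def}

\begin{notas}
All fields contain $\CC$. We trivialise the roots of unity by the exponential and omit Tate twists. The letter $\Lambda$ denotes $\QZ$ or $\ZZ/m$, and $\ZZ/m$ is embedded in $\QZ$ by $1\mapsto1/m$. By the norm residue theorem \cite{Vo}, the map $H^n(K,\ZZ/m)\to H^n(K,\QZ)$ is injective for every field $K$.

If $K$ is finitely generated over $\CC$, then $H^n\nr(K,\Lambda)$ is the subgroup of $H^n(K,\Lambda)$ on which the residues of all discrete valuations of rank one of $K/\CC$ vanish.
\end{notas}

\begin{defi}
For a finite group $G$, let $\Inv^n(G,\Lambda)$ be the group of natural transformations $H^1(K,G)\to H^n(K,\Lambda)$, where $K$ runs over the extensions of $\CC$. We use the following facts (see \cite[part 1, \S12, \S33 and appendix C]{GMS} and \cite{KN}). For any faithful representation $W$, evaluation on the torsor $\CC(W)/\CC(W)^G$ is an injection
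\begin{equation}\label{versal}
\Inv^n(G,\Lambda)\hookrightarrow H^n(\CC(W)^G,\Lambda)
\end{equation}
whose image contains $H^n\nr(\CC(W)^G,\Lambda)$. The corresponding subgroup $\Inv^n\nr(G,\Lambda)$ is independent of $W$ and is preserved by pull-back along group homomorphisms.

A class $\gamma\in H^n(G,\Lambda)$ defines an invariant $\overline\gamma$, which corresponds to its inflation. It is \emph{(geometrically) negligible} if $\overline\gamma=0$. The \emph{defect} of $G$ is
\[\Def^n(G,\Lambda)=\frac{\Inv^n\nr(G,\Lambda)}{\Inv^n\nr(G,\Lambda)\cap\{\overline\gamma\mid\gamma\in H^n(G,\Lambda)\}}.\]
It is a contravariant functor of $G$, and it vanishes exactly when every unramified class of degree $n$ comes from $G$.
\end{defi}

\begin{defi}
For $i>0$ we identify $H^i(G,\QZ)$ with $H^{i+1}(G,\ZZ)$, so that second Chern classes of representations lie in $H^3(G,\QZ)$. The group $H^3\perm(G,\QZ)$ of \emph{permutation negligible} classes is generated by the elements
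\[\Cores_H^G\bigl(c_1(\chi)c_1(\chi')\bigr),\qquad H\subset G,\quad\chi,\chi'\in\Hom(H,\CC^*).\]
We let $H^3\eul(G,\QZ)$ be the group generated by $H^3\perm(G,\QZ)$ and the elements
\begin{equation}\label{norms}
\Cores_H^G\bigl(c_2(\Ind_{H'}^H\chi)\bigr),
\end{equation}
where $H$ is a $2$-subgroup of $G$, $H'$ has index $2$ in $H$, and $\chi\in\Hom(H',\CC^*)$. The Euler class $c_2(\Ind_{H'}^H\chi)$ is the Evens norm of $c_1(\chi)$ \cite{Ev}, so this definition too involves only group cohomology.
\end{defi}

\begin{defi}
If $g\in G$ centralises a subgroup $H$, we pull back along $H\times\ZZ\to G$, $(h,i)\mapsto hg^i$, and project
\[H^3(H\times\ZZ,\QZ)=H^3(H,\QZ)\oplus H^2(H,\QZ)\]
onto the second factor. Up to sign, this is Peyre's residue $\partial_{H,g}$. The intersection of the kernels of all the $\partial_{H,g}$ is denoted by $H^3\nr(G,\QZ)$.
\end{defi}

\section{Description of the unramified cohomology groups}\label{s:res}

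\begin{theo}\label{t:three}
For every finite group $G$ and every faithful complex representation $W$ of $G$, inflation induces an isomorphism
\[H^3\nr(G,\QZ)/H^3\eul(G,\QZ)\xrightarrow{\ \sim\ }H^3\nr(\CC(W)^G,\QZ).\]
Moreover $2H^3\eul(G,\QZ)\subset H^3\perm(G,\QZ)$.
\end{theo}

\begin{theo}\label{t:main}
\textup{(a)} Let $n\geq4$ and let $B$ be a finite abelian group. There is a finite nilpotent group $G$ such that $\Def^n(G,\QZ)$ contains a subgroup isomorphic to $B$. If $B$ is a $p$-group, one may take for $G$ a $p$-group.

\textup{(b)} For every $n\geq3$ and every prime $p$, there is a finite $p$-group $G$ with $\Def^n(G,\ZZ/p)\neq0$.
\end{theo}

\begin{rems}
(i) Theorem \ref{t:three} implies \eqref{peyre}. The factor $2$ cannot be dropped, as Saltman first observed \cite{Sa2}. For instance, let $G$ be non-abelian of order $8$. The second Chern class of its irreducible representation of dimension $2$ is non-zero on the centre, whereas $H^3\perm(G,\QZ)$ restricts to zero there by the double coset formula. Theorem \ref{t:three} is a precise form, in codimension two, of the generation of Chow groups by transferred Euler classes considered in \cite{To2}.

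(ii) Both ranges in theorem \ref{t:main} are optimal. The group $\Def^n(G,\QZ)$ vanishes for $n\leq3$ by \cite{Bo1,Sa2}, and $\Def^n(G,\ZZ/p)$ vanishes for $n\leq2$ by the Bloch--Ogus spectral sequence \cite{BO}.

(iii) Thus, for $n\geq4$, no definition of a subgroup $H^n\nr(G,\QZ)$ of $H^n(G,\QZ)$ can make the analogue of \eqref{peyre} true. Inverting finitely many primes does not help. Nor does multiplying by a constant, even if one considers only $p$-groups for a fixed $p$.

(iv) The groups we construct are very large, and we do not estimate the smallest possible order. We do not give a substitute formula for the whole unramified cohomology group in degrees $n\geq4$.
\end{rems}

\section{Proof of the theorem in degree three}\label{s:three}

We rely on three known results.
\begin{itemize}
\item The image of inflation contains $H^3\nr(\CC(W)^G,\QZ)$ \cite{Sa2}.
\item The inverse image of this group is $H^3\nr(G,\QZ)$ \cite[proposition 4.5]{Pe2}.
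\item The negligible classes in $H^3(G,\QZ)$ form the subgroup generated by the second Chern classes of virtual representations \cite[corollaries 3.1.3 and 3.1.9]{Pe1}.
\end{itemize}
Corestriction preserves negligible classes, and $c_1(\chi)c_1(\chi')=c_2(\chi\oplus\chi')$. Hence $H^3\eul(G,\QZ)$ consists of negligible classes, and it remains to prove proposition \ref{p:chern} below.

\begin{lemma}\label{l:rr}
Let $H\subset G$, and let $\xi$ be a virtual representation of $H$ of rank zero and trivial determinant. Then $c_2(\Ind_H^G\xi)=\Cores_H^Gc_2(\xi)$.
\end{lemma}
\begin{proof}
Choose a representation of $G$ whose free locus $U$ has a complement of codimension at least $3$, and let $f:Y=U/H\to X=U/G$. The groups $H^4(H,\ZZ)$ and $H^4(G,\ZZ)$ are those of $Y(\CC)$ and $X(\CC)$, and $f_*$ corresponds to induction in $K$-theory and to corestriction in cohomology.

Filter $K_0$ by codimension of support. Rank and determinant identify $K_0(Y)/F^2$ with $\ZZ\oplus\operatorname{Pic}Y$, so $\xi\in F^2K_0(Y)$. On $F^2$ the map $c_2$ is additive, kills $F^3$, and sends $[\mathcal O_Z]$ to $-[Z]$ for $Z$ integral of codimension two \cite[\S15.3]{Fu}. Finally $f_*$ respects the filtrations, and $f_*[\mathcal O_Z]\equiv\deg(Z/f(Z))[\mathcal O_{f(Z)}]$ modulo $F^3$. Therefore $c_2(f_*\xi)=f_*c_2(\xi)$.
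\end{proof}

\begin{prop}\label{p:chern}
For every virtual representation $V$ of $G$, one has $c_2(V)\in H^3\eul(G,\QZ)$ and $2c_2(V)\in H^3\perm(G,\QZ)$.
\end{prop}
\begin{proof}
The groups $H^3\eul$ and $H^3\perm$ are stable under corestriction. If $G_p$ is a Sylow $p$-subgroup, the $p$-primary component of $c_2(V)$ is a multiple of $\Cores_{G_p}^Gc_2(V_{|G_p})$. So we may assume that $G$ is a $p$-group, and we argue by induction on its order.

Write $\overline c_2$ for $c_2$ modulo $H^3\perm$. By the Whitney formula, $\overline c_2$ is additive, and it kills characters of degree one. Let $H$ be a subgroup of index $p$. It is normal, so $\Ind_H^G1$ is a sum of such characters. If $V'$ is a representation of $H$ of dimension $d$, lemma \ref{l:rr} applied to $V'-\det V'-(d-1)$ gives
\begin{equation}\label{ind}
\overline c_2(\Ind_H^GV')=\Cores_H^G\overline c_2(V')+\overline c_2(\Ind_H^G\det V').
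\end{equation}
Take $V'=\chi\oplus\chi^{-1}$. The representations induced from $\chi$ and $\chi^{-1}$ are dual to each other, so they have the same $c_2$. We obtain $2\overline c_2(\Ind_H^G\chi)=0$.

Hence the last term of \eqref{ind} is always killed by $2$. It vanishes if $p$ is odd, and it is of the form \eqref{norms} if $p=2$. Every irreducible representation of $G$ of dimension greater than one is induced from a subgroup of index $p$, so \eqref{ind} completes the induction.
\end{proof}

\section{Atoroidal coverings}\label{s:cov}

\subsection{The setting}

\begin{notas}
In this section $p$ is a prime, $q$ is a power of $p$ with $q>1$, and $G$ is a finite $p$-group. We put $A_n=(\ZZ/q)^n$. Let $x_1,\dots,x_n\in H^1(A_n,\ZZ/p)$ be the coordinates reduced modulo $p$, and let
\[u_n=x_1\cup\dots\cup x_n\in H^n(A_n,\ZZ/p).\]
We denote by $\tau_n\in H_n(A_n,\ZZ)$ the image of the fundamental class of $\ZZ^n$.
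\end{notas}

\begin{defi}
A homomorphism $\pi:\Gamma\to G$ is \emph{atoroidal} if the image of every abelian subgroup of $\Gamma$ is cyclic.
\end{defi}

\begin{lemma}\label{l:nr}
If $\Gamma$ is finite, $\pi:\Gamma\to G$ is atoroidal and $n\geq3$, then
\[\pi^*\Inv^n(G,\Lambda)\subset\Inv^n\nr(\Gamma,\Lambda).\]
\end{lemma}
\begin{proof}
Let $a\in\Inv^n(G,\Lambda)$, and let $W$ be a faithful representation of $\Gamma$. The completion of $\CC(W)^\Gamma$ at a discrete valuation has the form $\widehat K=\kappa((t))$ with $\kappa\supset\CC$. Let $I\subset D\subset\Gamma$ be the inertia and decomposition groups. As $\kappa$ contains all roots of unity, $I$ is central in $D$.

If $\pi(I)=1$, the $G$-torsor over $\widehat K$ is defined over $\kappa$. So is the value of $a$ on it, and the residue is zero.

Otherwise choose $z\in I$ with $\pi(z)$ of order $p$. For any $d\in D$, the group $\langle\pi(z),\pi(d)\rangle$ is cyclic. Hence $\pi(D)$ has only one subgroup of order $p$, so it is cyclic or generalised quaternion. It therefore has a faithful representation of dimension at most $2$, whose field of invariants has cohomological dimension at most $2$. By \eqref{versal}, $\Inv^n(\pi(D),\Lambda)=0$. Thus the value of $a$ over $\widehat K$ is zero.
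\end{proof}

\subsection{The result}

\begin{theo}\label{t:transfer}
Let $n\geq3$, let $\Lambda$ be $\QZ$ or $\ZZ/p$, and let $A_n$ be embedded as a subgroup of $G$. Let $a\in\Inv^n(G,\ZZ/p)$. Assume that
\begin{enumerate}
\item[(i)] the restriction of $a$ to $A_n$ is $\overline u_n$;
\item[(ii)] every class of $H^n(G,\Lambda)$ vanishes on the image of $\tau_n$.
\end{enumerate}
Then there are a finite $p$-group $P$ and an atoroidal homomorphism $\pi:P\to G$ such that $\pi^*a$ is non-zero in $\Def^n(P,\Lambda)$.
\end{theo}

\subsection{Technical lemmata}

We first produce atoroidal homomorphisms from actions on graphs. The construction is a variant of the classical extension of a group by its relation module.

\begin{lemma}\label{l:graph}
Let $\Delta$ be a finite group acting on a finite oriented graph $Y$, and let $\rho:\Delta\to G$ be a homomorphism. Assume that $\rho$ is trivial on the stabiliser of each edge and atoroidal on the stabiliser of each vertex. Fix a vertex $v$ and put
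\[\widetilde\Delta=\{(c,g)\in C_1(Y,\ZZ/p^2)\rtimes\Delta\mid\partial c=gv-v\}.\]
Then $\widetilde\Delta$ is a subgroup, and the map $(c,g)\mapsto\rho(g)$ is atoroidal on it.
\end{lemma}
\begin{proof}
The first assertion follows from $(c,g)(d,h)=(c+gd,gh)$. If the second fails, there are commuting elements $(c,g)$ and $(d,h)$ such that $\rho(g),\rho(h)$ form a basis of a subgroup $J\simeq(\ZZ/p)^2$. Then $g$ and $h$ commute, and
\[(h-1)c=(g-1)d,\qquad\partial c=(g-1)v,\qquad\partial d=(h-1)v.\]
Divide $Y$ by $\langle g,h\rangle\cap\operatorname{Ker}\rho$, and push these relations forward. We may now regard $g,h$ as a basis of $J$, which acts freely on the edges and with cyclic stabilisers on the vertices. In particular $C_1$ is a free $(\ZZ/p^2)[J]$-module.

Put $N_g=1+g+\dots+g^{p-1}$, and define $N_h$ likewise. The module $C_1/(g-1)C_1$ is free over $(\ZZ/p^2)[\langle h\rangle]$, and $h$ fixes the image of $c$ in it. Hence $c=(g-1)b+N_hb'$ for some $b,b'\in C_1$. It follows that $g$ fixes $d-(h-1)b$, so $d=(h-1)b+N_gb''$ for some $b''\in C_1$. The $0$-chains $w=v-\partial b$, $w'=\partial b'$ and $w''=\partial b''$ satisfy
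\begin{equation}\label{w}
(g-1)w=N_hw',\qquad(h-1)w=N_gw''.
\end{equation}

Write $\varepsilon$ for the sum of the coefficients of a $0$-chain. Since $\varepsilon(w)=1$, there is an orbit of vertices on which the coefficients of $w$ have a sum prime to $p$. Its stabiliser is contained in a subgroup $C\subset J$ of order $p$. Projecting to this orbit and then to $J/C$, we obtain elements $w,w',w''$ of $(\ZZ/p^2)[J/C]$ which satisfy \eqref{w}, with $\varepsilon(w)$ prime to $p$. By symmetry we may assume $g\notin C$.

If $h\in C$, then $N_hw'=pw'$. If $h\notin C$, all coefficients of $N_hw'$ equal $\varepsilon(w')$; applying $\varepsilon$ to \eqref{w} gives $p\,\varepsilon(w')=0$ in $\ZZ/p^2$, so $p$ divides $\varepsilon(w')$. In both cases $(g-1)w\equiv0$ modulo $p$. The $p$ coefficients of $w$ are then congruent to each other modulo $p$, and $p$ divides $\varepsilon(w)$. This is a contradiction.
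\end{proof}

\begin{lemma}\label{l:step}
Let $\pi:\Gamma\to G$ be atoroidal, with $\Gamma$ finite and with kernel $R$. Let $R'$ be a finite group containing $R$. There are a finite group $\Gamma'$, an atoroidal homomorphism $\pi':\Gamma'\to G$, and injective homomorphisms $i:\Gamma\to\Gamma'$ and $j:R'\to\operatorname{Ker}\pi'$, such that $\pi'i=\pi$ and $i_{|R}=j_{|R}$.
\end{lemma}
\begin{proof}
Free $R$-sets of the same cardinality are isomorphic. So a set $\Omega$ of cardinality $|\Gamma||R'|$ carries free actions of $\Gamma$ and of $R'$ which agree on $R$. Put $\Delta=\Sym(\Omega)\times G$, and let $\rho$ be the second projection. Embed $\Gamma$ in $\Delta$ by $\gamma\mapsto(\gamma,\pi(\gamma))$, and $R'$ by $r\mapsto(r,1)$. These embeddings agree on $R$.

Let $Y$ be the graph with vertex set $\Delta/\Gamma\sqcup\Delta/R'$ and edge set $\Delta/R$, the edge $\delta R$ going from $\delta\Gamma$ to $\delta R'$. The stabilisers are conjugates of $\Gamma$, $R'$ and $R$, so lemma \ref{l:graph} applies. Let $v$ be the vertex $\Gamma$ and $e$ the edge $R$. We take $\Gamma'=\widetilde\Delta$ and
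\[i(\gamma)=(0,\gamma),\qquad j(r)=(e-re,r)=(e,1)(0,r)(e,1)^{-1}.\]
Since $\gamma v=v$ and $\partial(e-re)=rv-v$, these elements belong to $\widetilde\Delta$. The two maps agree on $R$ because $R$ fixes $e$.
\end{proof}

\begin{prop}\label{p:tower}
There are finite groups $\Gamma_0\subset\Gamma_1\subset\cdots$ and compatible atoroidal surjections $\pi_k:\Gamma_k\to G$ such that, for every subgroup $H$ of $G$, the map
\[\varinjlim_kH_*(\pi_k^{-1}(H),\ZZ)\longrightarrow H_*(H,\ZZ)\]
is an isomorphism.
\end{prop}
\begin{proof}
To get $\Gamma_0$, apply lemma \ref{l:graph} to $\Delta=G$ acting on the graph with vertex set $G$ and edge set $G\times G$. The action is free, and $\pi_0$ is surjective because the graph is connected.

Given $\Gamma_k$, let $R_k=\operatorname{Ker}\pi_k$. Embed $R_k$ in $R'_k=\Sym(R_k\times R_k)$ by left translation on the first factor, and define $\Gamma_{k+1}$ by lemma \ref{l:step}. Thus $R_k\subset R'_k\subset R_{k+1}$.

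Consider the elements $s:(x,y)\mapsto(y,x)$ and $d:(x,y)\mapsto(x,xy)$ of $R'_k$. The group $R_k$ commutes with $sR_ks^{-1}$, and $drd^{-1}=r\cdot srs^{-1}$ for all $r\in R_k$. A group in which every finitely generated subgroup admits two such elements is called mitotic, and mitotic groups have the integral homology of a point \cite[theorem 4.2]{BDH}. So $\bigcup R_k$ is acyclic. The Hochschild--Serre spectral sequence of $\bigcup\pi_k^{-1}(H)\to H$ gives the result.
\end{proof}

We must now show that $u_n$ does not become negligible along such a tower. We shall use a stable cohomology operation which kills negligible classes. This method goes back to Tezuka and Yagita \cite{TY}, who use Milnor operations. To deal with all values of $q$ we use the motivic Brown--Peterson tower, as Quick does in \cite{Qu}.

\begin{notas}
Choose polynomial generators $z_i\in MU_{2i}$ of the Lazard ring such that, for every prime $\ell$ and every $h\geq1$, the element $z_{\ell^h-1}$ is congruent modulo $\ell$ to the coefficient of $y^{\ell^h}$ in the series $[\ell](y)$. Put $v_0=p$ and $v_h=z_{p^h-1}$. Then
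\begin{equation}\label{pseries}
[p](y)\equiv v_hy^{p^h}\pmod{v_0,\dots,v_{h-1},\,y^{p^h+1}}.
\end{equation}
For $j\geq0$, let $\mathbf E_j$ be the quotient of the motivic spectrum $MGL$ over $\CC$ by all the $z_i$ other than $v_1,\dots,v_j$, and let $\mathbf E_{-1}=\mathbf E_0/p$. Since $\mathbf E_{j-1}=\mathbf E_j/v_j$, there are boundary maps
\[\delta_j:\mathbf E_{j-1}\longrightarrow\Sigma^{2p^j-1,\,p^j-1}\mathbf E_j.\]
By the Hopkins--Morel--Hoyois theorem \cite{Ho}, $\mathbf E_0$ represents integral motivic cohomology, and $MGL^{a,b}(X)=0$ for $X$ smooth and $a>2b$. The $MGL$-module $\mathbf E_j$ is built from cells $\Sigma^{2w+s,w}MGL$ with $s\geq0$. Hence
\begin{equation}\label{vanish}
\mathbf E_j^{a,b}(X)=0\qquad\text{for $X$ smooth and }a>2b.
\end{equation}

Let $E_j$ be the $p$-completion of the topological realisation of $\mathbf E_j$. It is an $MU$-module with homotopy groups $\ZZ_p[v_1,\dots,v_j]$ for $j\geq0$, and $E_{-1}=H\ZZ/p$. For any space $Z$ there is an exact sequence
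\begin{equation}\label{les}
E_j^m(Z)\longrightarrow E_{j-1}^m(Z)\xrightarrow{\ \delta_j\ }E_j^{m+2p^j-1}(Z).
\end{equation}
We define the stable operation
\[\Theta_j=\delta_{j-1}\circ\dots\circ\delta_0:H^*(Z,\ZZ/p)\to E_{j-1}^*(Z),\]
with $\Theta_0$ the identity. Its degree is congruent to $j$ modulo $2$.
\end{notas}

\begin{lemma}\label{l:kill}
Let $X$ be a smooth connected complex variety. If $u\in H^n(X(\CC),\ZZ/p)$ vanishes in $H^n(\CC(X),\ZZ/p)$, then $\Theta_n(u)=0$.
\end{lemma}
\begin{proof}
The Beilinson--Lichtenbaum theorem \cite{Vo} gives an exact sequence
\[H^{n,n-1}(X,\ZZ/p)\longrightarrow H^n(X(\CC),\ZZ/p)\longrightarrow H^0_{\mathrm{Zar}}(X,\mathcal H^n(\ZZ/p)),\]
and the last group injects into $H^n(\CC(X),\ZZ/p)$ by \cite{BO}. So $u$ is the realisation of a class $u'\in\mathbf E_{-1}^{n,n-1}(X)$. The bidegree $(a,b)$ of $u'$ satisfies $a-2b=2-n$, and each $\delta_j$ increases $a-2b$ by one. By \eqref{vanish}, $\delta_{n-1}\cdots\delta_0(u')=0$. The image of this class in $E_{n-1}^*(X(\CC))$ is $\Theta_n(u)$.
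\end{proof}

For $q=p$, the first assertion of the next lemma is known (see \cite{St}).

\begin{lemma}\label{l:nonzero}
For every $j\geq0$, the group $E_j^*(BA_{j+1})$ is concentrated in even degrees, and $\Theta_j(u_j)\neq0$ in $E_{j-1}^*(BA_j)$.
\end{lemma}
\begin{proof}
The ring $S=\ZZ_p[[v_1,\dots,v_j,y_0,\dots,y_j]]$ is regular local of dimension $2j+2$. Put $f_h=[q](y_h)$ for $0\leq h\leq j$. Iterating \eqref{pseries}, we find integers $e_h\geq1$ with
\[f_h\equiv v_h^{e_h}y_h^{q^h}\pmod{v_0,\dots,v_{h-1},\,y_h^{q^h+1}}.\]
Choose $N$ larger than all the $e_h$, and let $\mathfrak p$ be a prime ideal containing all the $f_h$ and all the $y_h-v_h^N$. If $\mathfrak p$ contains $v_0,\dots,v_{h-1}$, then modulo $\mathfrak p$ the element $f_h$ is a unit times a power of $v_h$. So $\mathfrak p$ contains $v_h$ and $y_h$. By induction $\mathfrak p$ is the maximal ideal. Our $2j+2$ elements thus form a system of parameters, and $f_0,\dots,f_j$ is a regular sequence in $S$.

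The group $E_j^m(B(S^1)^{j+1})$ consists of the homogeneous elements of degree $m$ in $S$, where $y_h$ has degree $2$ and $v_h$ has degree $2-2p^h$. Taking homogeneous components, we see that the $f_h$ form a regular sequence in this graded ring too. Now $BA_{j+1}$ is obtained from $B(S^1)^{j+1}$ by successive circle bundles with Euler classes $f_0,\dots,f_j$. By the Gysin sequences, $E_j^*(BA_{j+1})$ is the quotient of the graded ring by the $f_h$. This proves the first assertion.

We prove the second by induction, starting from $u_0=1$. Suppose $\Theta_j(u_j)\neq0$. The pull-back of $u_{j+1}$ to $BA_j\times S^1$ is the product of $u_j$ with the generator of $H^1(S^1,\ZZ/p)$. As $\Theta_j$ is stable, it follows that $\Theta_j(u_{j+1})\neq0$. This class has odd degree. By \eqref{les} and the first assertion, $\delta_j$ is injective on the odd part of $E_{j-1}^*(BA_{j+1})$. Hence $\Theta_{j+1}(u_{j+1})\neq0$.
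\end{proof}

\begin{rem}
If $q=p$, one may replace $\Theta_n$ by the product $Q_{n-1}\cdots Q_0$ of Milnor operations. It kills negligible classes for the same reason of weight, and it sends $u_n$ to the non-zero determinant $\pm\det\bigl((\beta x_i)^{p^{h}}\bigr)_{1\leq i\leq n,\,0\leq h<n}$. This case suffices to show that the defects are non-zero.
\end{rem}

\begin{prop}\label{p:survive}
Let $A_n\subset G$, and put $\Gamma'_k=\pi_k^{-1}(A_n)$ for a tower as in proposition \ref{p:tower}. There is an integer $k$ such that $\pi_k^*u_n\in H^n(\Gamma'_k,\ZZ/p)$ is not negligible.
\end{prop}
\begin{proof}
The $E_{n-1}$-cohomology groups of a finite complex are finitely generated $\ZZ_p$-modules, so the $\varprojlim^1$ term for the skeleta of $BA_n$ vanishes. By lemma \ref{l:nonzero}, $\Theta_n(u_n)$ is therefore non-zero on a finite subcomplex $L$ of $BA_n$.

The map $\operatorname{hocolim}B\Gamma'_k\to BA_n$ is an isomorphism in integral homology, hence a stable equivalence. Since $L$ is finite, the inclusion $\Sigma^\infty L_+\to\Sigma^\infty BA_{n+}$ factors up to homotopy through $\Sigma^\infty B\Gamma'_{k+}$ for some $k$. Let $X=U/\Gamma'_k$, where $U$ is the free locus of a representation. If the complement of $U$ has large enough codimension, the map $X(\CC)\to B\Gamma'_k$ is as highly connected as we wish, and the inclusion factors further through $\Sigma^\infty X(\CC)_+$.

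It follows that $\Theta_n(\pi_k^*u_n)$ is non-zero on $X(\CC)$. By lemma \ref{l:kill}, $\pi_k^*u_n$ is non-zero in $H^n(\CC(X),\ZZ/p)$.
\end{proof}

\subsection{Proof of the result}

We prove theorem \ref{t:transfer}. Write $h_n$ for $H_n(-,\ZZ)$ if $\Lambda=\QZ$, and for $H_n(-,\ZZ/p)$ if $\Lambda=\ZZ/p$. Then $H^n(-,\Lambda)=\Hom(h_n(-),\Lambda)$.

Take a tower as in proposition \ref{p:tower} and $k$ as in proposition \ref{p:survive}. The kernel of $h_n(\Gamma_k)\to h_n(G)$ is finite, so it dies in $h_n(\Gamma_l)$ for some $l\geq k$. By duality, the restriction to $\Gamma_k$ of any class of $H^n(\Gamma_l,\Lambda)$ belongs to $\pi_k^*H^n(G,\Lambda)$.

Suppose that $\pi_l^*a$ comes from $H^n(\Gamma_l,\Lambda)$. Restricting to $\Gamma_k$, we find $\gamma\in H^n(G,\Lambda)$ with
\begin{equation}\label{equal}
\pi_k^*a=\pi_k^*\overline\gamma\qquad\text{in }\Inv^n(\Gamma_k,\Lambda).
\end{equation}
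Let $A_n$ act diagonally on $\CC^n$. The variety $(\CC^*)^n/A_n$ is a torus, and its classifying map is induced by $\ZZ^n\to A_n$. By (ii), the class $\gamma_{|A_n}$ vanishes on this torus, so it is negligible. Restricting \eqref{equal} to $\Gamma'_k$ and using (i), we get $\pi_k^*\overline u_n=0$ in $\Inv^n(\Gamma'_k,\Lambda)$. Since $\Inv^n(\Gamma'_k,\ZZ/p)$ injects into this group, this contradicts the choice of $k$.

So $\pi_l^*a$ does not come from $H^n(\Gamma_l,\Lambda)$. Let $P$ be a Sylow $p$-subgroup of $\Gamma_l$, and let $\pi$ be the restriction of $\pi_l$. It is atoroidal, so $\pi^*a$ is unramified by lemma \ref{l:nr}. Suppose that $\pi^*a=\overline\eta$ with $\eta\in H^n(P,\Lambda)$. For a faithful representation $W$ of $\Gamma_l$, corestriction from $\CC(W)^P$ to $\CC(W)^{\Gamma_l}$ gives
\[[\Gamma_l:P]\,\pi_l^*a=\overline{\Cores_P^{\Gamma_l}\eta}.\]
This is impossible, because $pa=0$ and the index is prime to $p$.\qed

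\section{A particular case}\label{s:ex}

It remains to find groups and invariants satisfying the hypotheses of theorem \ref{t:transfer}. The group below is modelled on the examples of \cite{To3,Ka}. The invariant is a form of the pairing between torsors under a norm one torus and under its dual (compare \cite{BM}).

\begin{notas}
Let $C=\langle\sigma\rangle=\ZZ/q$. Let $M$ be the quotient of the permutation module $(\ZZ/q^2)^C$ by the constant functions. Let $t\in M$ be the class of
\[q\cdot(0,1,\dots,q-1).\]
It has order $q$, it is fixed by $C$, and it belongs to $qM$. We put
\[G_3=(M\times M)\rtimes C,\qquad G_n=G_3\times(\ZZ/q)^{n-3}\quad(n\geq3).\]
We identify $A_3$ with the subgroup of $G_3$ with basis $\sigma,(t,0),(0,t)$, and $A_n$ with $A_3\times(\ZZ/q)^{n-3}\subset G_n$. The coordinates of $A_n$ are denoted by $\chi_1,\dots,\chi_n\in H^1(A_n,\ZZ/q)$. Note that $\chi_1,\chi_4,\dots,\chi_n$ extend to $G_n$.
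\end{notas}

\begin{lemma}\label{l:inv}
There is an invariant $a_n\in\Inv^n(G_n,\ZZ/q)$ whose restriction to $A_n$ is defined by the class $\chi_1\cup\dots\cup\chi_n$.
\end{lemma}
\begin{proof}
Embed $M\rtimes C$ in $\mathrm{PGL}_q(\CC)$, sending $M$ to diagonal matrices of $q^2$-th roots of unity and $\sigma$ to the cyclic permutation matrix. A $G_3$-torsor over a field $K$ yields a character $\chi\in H^1(K,\ZZ/q)$. Through the two projections $G_3\to M\rtimes C$, it also yields two central simple algebras of degree $q$, with classes $\alpha,\alpha'\in H^2(K,\ZZ/q)$.

Over the cyclic extension defined by $\chi$, the structure group reduces to a split torus, so both algebras split. By \cite[chapter XIV, \S1]{Se} we may write $\alpha=\chi\cup b$ and $\alpha'=\chi\cup b'$, with $b,b'\in H^1(K,\ZZ/q)$. The class
\[\chi\cup b\cup b'=\alpha\cup b'=-\alpha'\cup b\]
is independent of the choice of $b$ and of the choice of $b'$. It therefore defines an invariant $a_3$.

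The element $t$ maps to $\operatorname{diag}(1,\zeta,\dots,\zeta^{q-1})$, where $\zeta=e^{2\pi i/q}$. So for $A_3$-torsors the two algebras are symbol algebras, with classes $\pm\chi_1\cup\chi_2$ and $\pm\chi_1\cup\chi_3$, the sign being the same. Hence $a_3$ restricts to $\chi_1\cup\chi_2\cup\chi_3$. We put $a_n=a_3\cup\chi_4\cup\dots\cup\chi_n$.
\end{proof}

\begin{lemma}\label{l:torus}
The class $\tau_3$ vanishes in $H_3(G_3,\ZZ/q)$. For $n\geq4$, the class $\tau_n$ vanishes in $H_n(G_n,\ZZ)$.
\end{lemma}
\begin{proof}
The map $\ZZ^3\to G_3$ factors through $\Pi=(M\times M)\rtimes\ZZ$, whose classifying space is the mapping torus of $\sigma$ on $BM\times BM$. Let $C_*$ be the bar complex computing $H_*(M,\ZZ/q)$. By the naturality of the Eilenberg--Zilber map, $H_*(\Pi,\ZZ/q)$ is the homology of the complex
\[(C_*\otimes C_*)\oplus(C_*\otimes C_*)\epsilon,\qquad d(z\epsilon)=(dz)\epsilon+(-1)^{\deg z}(\sigma-1)z,\]
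where $\epsilon$ has degree one. The image of the fundamental class of $\ZZ^3$ is represented by $\pm([t]\otimes[t])\epsilon$.

As $t\in qM$ and $H_1(M,\ZZ/q)=M/qM$, we have $[t]=d\xi$ for some $\xi\in C_2$. The chain $\eta=\sigma\xi-\xi$ is a cycle, since $\sigma$ fixes $[t]$. Therefore
\[d\bigl((\xi\otimes[t])\epsilon+\eta\otimes\xi\bigr)=([t]\otimes[t])\epsilon-\eta\otimes[t]+\eta\otimes[t]=([t]\otimes[t])\epsilon.\]
This proves the first assertion.

Consequently the image of $\tau_3$ in $H_3(G_3,\ZZ)$ is $q\theta$ for some $\theta$. For $n\geq4$ we have $q\tau_{n-3}=0$, and the image of $\tau_n$ is $q\theta\times\tau_{n-3}=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
Let $a\in\Inv^n(G_n,\ZZ/p)$ be the reduction of $a_n$ modulo $p$. By lemma \ref{l:inv}, it satisfies hypothesis (i) of theorem \ref{t:transfer}. By lemma \ref{l:torus}, hypothesis (ii) holds if $\Lambda=\ZZ/p$ and $n\geq3$, and also if $\Lambda=\QZ$ and $n\geq4$. The first case gives assertion (b).

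In the second case we obtain a $p$-group $P$ and an atoroidal homomorphism $\pi:P\to G_n$ such that $\pi^*a\neq0$ in $\Def^n(P,\QZ)$. By lemma \ref{l:nr}, the invariant $\pi^*a_n$ is unramified. It is killed by $q$, and $(q/p)a_n=a$ in $\Inv^n(G_n,\QZ)$. So $\pi^*a_n$ has order exactly $q$ in $\Def^n(P,\QZ)$. This proves (a) when $B$ is cyclic of prime power order.

Finally, $\Def^n$ is a functor which vanishes on the trivial group. Hence $\Def^n(P_1,\QZ)\oplus\Def^n(P_2,\QZ)$ is a direct summand of $\Def^n(P_1\times P_2,\QZ)$. The general case follows by writing $B$ as a sum of cyclic groups of prime power order.
\end{proof}

\end{document}
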